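\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Equal masses with large exponents]{Planar Central Configurations of Equal Masses for Large Exponents: Five Bodies, Symmetry and Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider planar central configurations of $n$ equal masses for homogeneous interactions with a large force exponent $A$. For five bodies we prove that there are exactly seven types, all symmetric and nondegenerate, with the Morse polynomial $120+240s+174s^2+60s^3$ predicted by Hampton. We then find the exact range of Albouy's symmetry theorem: for all $A$ above one absolute constant, every central configuration has a reflection axis if and only if $n\le5$. Finally, when $n$ is large and $A$ exceeds a fixed power of $n$, there are exponentially many local minima without symmetry. No computer calculation is used.
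\end{abstract}

\maketitle

\section{Introduction}

Central configurations are the shapes of the homographic motions of the $n$-body problem. Their finiteness in the Newtonian plane has recently been established for generic masses by Liu and Liu \cite{LL}, and for six arbitrary positive masses by Tomar \cite{To}. These theorems do not describe the configurations. For equal masses one also wants to know how many there are, what their Morse indices are, and whether they must be symmetric.

Let $q_1,\dots,q_n\in\mathbb R^2$ carry unit masses, and put $q_{ij}=q_i-q_j$ and $r_{ij}=|q_{ij}|$. After a translation and a scaling, a central configuration with exponent $A>2$ satisfies
\begin{equation}\label{cc}
q_i=\sum_{j\ne i}r_{ij}^{-A}q_{ij},\qquad i=1,\dots,n.
\end{equation}
We call such a configuration \emph{normalized}. The Newtonian exponent is $A=3$. The solutions of \eqref{cc} are the critical points of
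\[
f_A=\frac I2+\frac1{A-2}\sum_{i<j}r_{ij}^{2-A},\qquad I=\sum_i|q_i|^2,
\]
which is a rescaling of the function used in \cite{Ha,HS}. The Morse polynomial $M_A(s)$ counts labeled critical points modulo rotation according to their indices.

Albouy \cite{Al1,Al2} showed that every central configuration of four equal masses has a reflection axis, and he listed the Newtonian ones. Hampton \cite{Ha} treated $A\ge3$. Huangfu and Shen \cite{HS} completed the list and computed the Morse polynomial for all $A>2$.

For more bodies, the rigorous classifications known to us concern single exponents and rely on a computer. At $A=3$ the five-body problem was treated by Lee and Santoprete \cite{LS}. Moczurad and Zgliczy\'nski \cite{MZ} proved that at $A=3$ all solutions with $n=5,6,7$ have a reflection axis, and found asymmetric ones with $n=8,9,10$. On numerical evidence, Hampton \cite{Ha} conjectured the five-body Morse polynomial for all exponents. His conjecture has three ranges, separated by bifurcations near $A=6.76$ and $A=7.56$. Our first result proves the formula of the last range for all large $A$.

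\begin{theorem}\label{five}
For all sufficiently large $A$, five equal masses have exactly seven planar central configurations up to similarity and relabeling. Each has a reflection axis and is nondegenerate modulo rotation, and
\[
M_A(s)=120+240s+174s^2+60s^3.
\]
\end{theorem}

The seven shapes are listed in \eqref{table}. Our second result shows that Albouy's theorem goes no further. Its threshold does not depend on $n$.

\begin{theorem}\label{sym}
There is a constant $A_0$ such that the following holds for every $A\ge A_0$. If $2\le n\le5$, every planar central configuration of $n$ equal masses has a reflection axis. For every $n\ge6$, there is one whose symmetry group is trivial.
\end{theorem}

For identical particles the number of stable equilibria is expected to grow exponentially; see Stillinger \cite{St}. We prove this when the exponent is allowed to grow polynomially with $n$.

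\begin{theorem}\label{expo}
There are constants $c,C>0$ such that, for $n\ge C$ and $A\ge n^C$, there are at least $e^{cn}$ planar central configurations of $n$ equal masses, distinct up to similarity and relabeling, which are local minima of $f_A$ and have trivial symmetry group.
\end{theorem}

We emphasize that the thresholds are not explicit. We prove nothing about the Newtonian exponent, and Hampton's conjecture for intermediate exponents remains open. Exponential growth for a fixed $A$ is not proved here either.

The proofs pass to the limit $A\to\infty$, where the bodies become hard disks and the forces become stresses on their contacts. The connection between large exponents and disk packings is suggested in \cite{Ha}. Stress graphs describe critical configurations of hard spheres in \cite{BBK}, and the quadratic form used below is standard in rigidity theory \cite{CW}. The stability of lattice packings with vacancies is familiar from the theory of jamming \cite{TS}. For five bodies the main difficulties are the equilateral pentagons and a continuum of limit configurations. For Theorem~\ref{sym} the difficulty is uniformity in $n$.

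Section~\ref{s2} derives the limiting problem, and Section~\ref{s3} solves it for five bodies. Section~\ref{s4} constructs the asymmetric configurations, and Section~\ref{s5} proves the exponential lower bound.

\section{The limiting problem}\label{s2}

In this section we relate \eqref{cc} to a problem on disks of diameter one. We write $J$ for the quarter-turn and $\times$ for the determinant of two vectors.

A \emph{packing} is a configuration with all $r_{ij}\ge1$, and a \emph{contact} is a pair with $r_{ij}=1$. A packing is \emph{balanced} by a \emph{stress} $\omega_{ij}=\omega_{ji}\ge0$, supported on the contacts, if
\begin{equation}\label{bal}
q_i=\sum_{j\ne i}\omega_{ij}q_{ij},\qquad i=1,\dots,n.
\end{equation}
The pairs with $\omega_{ij}>0$ form the \emph{stress graph}. It may be smaller than the graph of all contacts.

\subsection{Compactness and continuation}

\begin{lemma}\label{compact}
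Fix $n$. Every sequence of normalized central configurations with $A\to\infty$ has a subsequence along which $(q,(r_{ij}^{-A}))$ converges to a balanced packing and its stress.
\end{lemma}

\begin{proof}
Summing \eqref{cc} gives $\sum q_i=0$. Let $x_i$ be the coordinates in some direction. Suppose that a gap of width at least $2$ separates a nonempty set $S$ of bodies from the remaining bodies, which lie below it. Then
\[
\frac2n\le\frac1n\sum_{i\in S,\,j\notin S}(x_i-x_j)=\sum_{i\in S}x_i
=\sum_{i\in S,\,j\notin S}r_{ij}^{-A}(x_i-x_j)\le n^22^{1-A},
\]
which fails for large $A$. Hence the configurations are bounded. By \eqref{cc}, $\sum_{i<j}r_{ij}^{2-A}=I$. Therefore $\liminf r_{ij}\ge1$ and the numbers $r_{ij}^{-A}$ are bounded. They tend to zero when the limit distance exceeds one.
\end{proof}

A \emph{flex} of a packing is a variation $\xi$ with $q_{ij}\cdot\xi_{ij}=0$ on every contact. Set
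\[
\mathcal Q(\xi)=\sum_i|\xi_i|^2-\sum_{i<j}\omega_{ij}|\xi_{ij}|^2.
\]
Translations are positive for $\mathcal Q$ and $\mathcal Q$-orthogonal to centered variations. By \eqref{bal}, along a motion preserving the lengths of the stressed contacts, $I/2$ has first derivative zero and second derivative $\mathcal Q$.

We call a balanced packing \emph{regular} if all contacts have positive stress, the linear forms $q_{ij}\cdot\xi_{ij}$ of the contacts are independent, and the kernel of $\mathcal Q$ restricted to the flexes is $\mathbb RJq$. Its \emph{index} is the negative index of this restriction.

\begin{lemma}\label{cont}
Let $(q^*,\omega^*)$ be regular. For large $A$ there is a normalized central configuration $q_A\to q^*$ which is nondegenerate modulo rotation and has the same index and symmetries as $q^*$. Every sequence of normalized central configurations with limit $(q^*,\omega^*)$ eventually consists of rotations of $q_A$.
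\end{lemma}

\begin{proof}
By rotation invariance we may restrict $f_A$ to the slice $(Jq^*)^\perp$. Let $\Pi$ be the orthogonal projection onto it. Put $\varepsilon=1/A$, and regard the stresses on the contacts $E$ of $q^*$ as unknowns. The equations become
\begin{equation}\label{ift}
\begin{gathered}
\Pi\Bigl(q_i-\sum_{j:\,ij\in E}\omega_{ij}q_{ij}-\sum_{j:\,ij\notin E}r_{ij}^{-1/\varepsilon}q_{ij}\Bigr)_i=0,\\
\log r_{ij}+\varepsilon\log\omega_{ij}=0\qquad(ij\in E).
\end{gathered}
\end{equation}
The terms with $ij\notin E$ extend smoothly by zero to $\varepsilon\le0$. At $\varepsilon=0$ the derivative is
\[
(\xi,\eta)\mapsto(\mathcal Q\xi-D^T\eta,\,D\xi),\qquad D\xi=(q^*_{ij}\cdot\xi_{ij})_{ij\in E}.
\]
It is invertible, since $D$ is onto and $\mathcal Q$ is nondegenerate on $\ker D$ in the slice. The implicit function theorem gives existence and local uniqueness.

The Hessian at $q_A$ is
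\[
\mathcal Q(\xi)+A\sum_{ij\in E}r_{ij}^{-A-2}(q_{ij}\cdot\xi_{ij})^2+o(1)|\xi|^2.
\]
The middle term vanishes on a subspace that converges to $\ker D$, and it is positive of order $A$ on a complement. The Schur complement thus converges to $\mathcal Q|_{\ker D}$. This gives the index and nondegeneracy.

A symmetry of $q^*$ preserves \eqref{ift}, so it fixes $q_A$. Conversely, a permutation realized by an isometry of $q_A$ for arbitrarily large $A$ is realized by an isometry of $q^*$.
\end{proof}

\subsection{Packings with rays}

A \emph{core} is obtained from a unit equilateral triangle by successively adding a body that touches exactly two adjacent bodies. A core is infinitesimally rigid, and its contact forms are independent. Hence every system of forces on it with zero sum and zero torque is resolved by a unique stress, a priori of arbitrary sign. A \emph{ray} is a path of contacts that starts at a core vertex other than the origin and points straight away from the origin.

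\begin{lemma}\label{rays}
Suppose that the contact graph of a balanced packing consists of a core and rays, and that all contacts have positive stress. Then the packing is regular, and its index is the number of bodies outside the core.
\end{lemma}

\begin{proof}
Adding pendant edges preserves the independence of the contact forms. Modulo rigid motions, a flex vanishes on the core and is perpendicular to each ray. On a ray with radii $0<\rho_0<\dots<\rho_k$, write its components as $\rho_j\theta_j$ with $\theta_0=0$. Summation by parts in \eqref{bal} gives
\[
\sum_{j\ge1}\rho_j^2\theta_j^2-\sum_{j\ge1}\omega_j(\rho_j\theta_j-\rho_{j-1}\theta_{j-1})^2
=-\sum_{j\ge1}\omega_j\rho_{j-1}\rho_j(\theta_j-\theta_{j-1})^2,
\]
where $\omega_j$ is the stress on the $j$-th edge. The right side is negative definite. Subtracting the mean of the flex only decreases $\mathcal Q$.
\end{proof}

Given core vertices $t_a$ and integers $k_a\ge0$, put $T(k)=k(k+1)/2$. Let $o$ be the minimum point of the strictly convex function
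\begin{equation}\label{Phi}
\Phi(o)=\sum_a\Bigl(\frac{k_a+1}2|t_a-o|^2+T(k_a)|t_a-o|\Bigr).
\end{equation}
Suppose that $o$ is not a vertex. Put $u_a=(t_a-o)/|t_a-o|$, and place bodies at $t_a-o+ju_a$ for $0\le j\le k_a$. The sum $R_a$ of these positions is a positive multiple of $u_a$, and $\nabla\Phi(o)=0$ says that $\sum R_a=0$. In particular, $o$ is interior to the convex hull of the core.

Give each edge of a ray the sum of the radii beyond it as its stress, and let the core resolve the forces $R_a$. Then \eqref{bal} holds. It remains to check, in each application, the signs of the core stresses and the absence of other contacts.

\begin{lemma}\label{tri}
If the core is a triangle and the two largest $k_a$ differ by at most one, this construction gives a regular packing of index $\sum k_a$. Its only contacts are those of the triangle and the rays.
\end{lemma}

\begin{proof}
The vertex $t_a$ minimizes $\Phi$ only if
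\[
\Bigl|\sum_{b\ne a}T(k_b+1)(t_b-t_a)\Bigr|\le T(k_a).
\]
The two vectors on the left make an angle of $60^\circ$, and one of them has length at least $T(k_a)$. So $o$ is not a vertex.

Since $o$ is interior, $R_a$ lies in the open cone spanned by the two vectors $t_a-t_b$. Hence the core stresses are positive. Moreover $u_a\cdot(t_a-t_b)>1/2$. Projection on $t_a-t_b$ now shows that bodies of different rays are at distance greater than one, except for the pair $t_a,t_b$. Lemma~\ref{rays} applies.
\end{proof}

\section{Classification for five equal masses}\label{s3}

In this section we find all balanced packings of five bodies and then return to finite $A$. Let $G$ be the stress graph. We often use the fact that two contacts at a body make an angle of at least $60^\circ$.

\subsection{The possible stress graphs}

\begin{lemma}
The graph $G$ is connected.
\end{lemma}

\begin{proof}
By \eqref{bal}, each component has its barycenter at the origin. If a body is isolated, it is at the origin, and every edge subtends an angle of at most $60^\circ$ there. Any other component has at most four vertices. It therefore lies in a closed half-plane through the origin, and its barycenter cannot be the origin.

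Otherwise, a disconnected $G$ has components of sizes two and three. The pair is $\pm e/2$ with $|e|=1$, so the other bodies satisfy $|q_i|^2\ge3/4$. But a connected triple has moment of inertia at most $(1+1+4)/3<9/4$.
\end{proof}

The graph $G$ contains neither $K_4$ nor $K_{2,3}$. Thirteen connected graphs on five vertices have this property:
\begin{enumerate}
\item[(a)] the path, the fork with legs of lengths $2,1,1$, and the star $K_{1,4}$;
\item[(b)] a triangle to one vertex of which is attached a path of two edges, or two pendant edges, or a second triangle;
\item[(c)] a $4$-cycle with a pendant edge, with no diagonal or with one of the two diagonals;
\item[(d)] a triangle with pendant edges at two vertices;
\item[(e)] the \emph{house}, which is a triangle and a $4$-cycle sharing an edge;
\item[(f)] a fan of three triangles;
\item[(g)] the $5$-cycle.
\end{enumerate}

Let $c$ be a cut vertex and $B$ a component of $G-c$. Define its \emph{moment} by $b_B=\sum_{i\in B}(q_i-q_c)$. Taking torques about $q_c$ in \eqref{bal} gives
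\begin{equation}\label{moment}
b_B\times q_c=0,\qquad \sum_Bb_B=-5q_c.
\end{equation}
Thus the moments are all parallel if $q_c\ne0$, and they sum to zero if $q_c=0$. When there are only two, they are parallel in either case.

We record two further observations. First, a pendant path of two edges $e_1,e_2$, directed outward, is straight. Indeed, its two outer bodies are at $\omega e_2$ and $(\omega-1)e_2$, and their sum is a positive multiple of $e_1$. Second, a triangle attached only at $c$ forces $q_c\ne0$. If $q_c=0$, the equation $q_1=\omega_{1c}q_1+\omega_{12}q_{12}$ at another of its vertices gives $\omega_{12}=0$.

\begin{proposition}\label{list}
Up to isometry and relabeling, a balanced packing of five bodies is either a star $\{0,\pm u,\pm v\}$ with $|u|=|v|=1$ and $G=K_{1,4}$, or one of six regular packings. These have indices $0,1,1,2,2,3$, and each has a reflection axis.
\end{proposition}

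\begin{proof}
Put $h=\sqrt3/2$.

\emph{Case (a).} For the path, \eqref{moment} at the middle vertex gives the collinear packing $-2,-1,0,1,2$, with stresses $2,3,3,2$. The Laplacian with these weights has eigenvalues $0,1,3,6,10$. So the packing is regular of index $3$.

For the fork and the star, the edges at the center cannot all be parallel, so $q_c=0$. For the fork this gives $3e+u+v=0$ with unit vectors $e,u,v$, which is impossible. For the star, four unit vectors with sum zero form two opposite pairs.

\emph{Case (b).} Here $q_c\ne0$, so all moments are parallel to the axis of the triangle. Two pendant edges would point in opposite directions, and one of them would make an angle of $30^\circ$ with an edge of the triangle. A second triangle would be opposite to the first, which gives $q_c=0$.

A pendant path must point away from the triangle. Use coordinates in which the bodies are $(-h,\pm\frac12)$, $(0,0)$, $(1,0)$, $(2,0)$. The barycenter is $(X,0)$ with $X>0$. The equation at $(-h,\frac12)$ gives the stress $-X/(2h)<0$ on the base of the triangle. Thus case (b) does not occur.

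\emph{Case (c).} The $4$-cycle is a rhombus $(\pm x,0),(0,\pm y)$, with $c$ at $(x,0)$. By \eqref{moment}, the pendant body is at $(x\pm1,0)$. The barycenter is $(X,0)$, where $X=(x\pm1)/5\ne0$.

The two sides at $(-x,0)$ have the same stress $a$. Let $d$ be the stress between $(0,y)$ and $c$, and $k$ the stress on the vertical diagonal. If the horizontal diagonal is not in $G$, then
\[
x+X=2ax,\qquad (d-a)x=X,\qquad a+d+2k=1.
\]
Hence $k=-X/x$. This forces $k>0$, $y=1/2$ and $X<0$. The pendant body is then at $(h-1,0)$, which is too close to $(0,y)$.

So the horizontal diagonal is in $G$, $x=1/2$, and the pendant body is at $(3/2,0)$. This packing is balanced by $a=1/5$ and $d=4/5$, with $3/5$ on the diagonal and $6/5$ on the pendant edge. By Lemma~\ref{rays} it is regular of index $1$.

\emph{Case (d).} Let $q_1,q_2,q_3$ be the triangle, and let $u,v$ be the pendant edges at $q_1,q_2$, directed outward. The equations at the pendant bodies give $q_1=xu$ and $q_2=yv$ with $x,y>-1$. Also
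\[
(2x+1)u+(2y+1)v+q_3=0.
\]
Suppose that $x=-s\le0$. The origin then lies on the pendant edge at $q_1$, and the bound on angles gives $y^2\ge1-s+s^2\ge\max(3/4,s^2)$.

If $y\le0$, the same argument gives $x^2\ge3/4$. Both pendant bodies are then within $1-h$ of the origin, which is impossible. If $y>0$, then
\[
2y+1\le|1-2s|+1+s=\max(2-s,3s),
\]
contrary to $y\ge\max(h,s)$ and $s<1$.

Hence $x>0$, and likewise $y>0$. The pendant edges are therefore rays, and the origin is the critical point of \eqref{Phi} for the lengths $(1,1,0)$. By Lemma~\ref{tri} there is exactly one such packing. It is regular of index $2$, and it is symmetric because the minimum point of $\Phi$ is unique.

\emph{Case (e).} Write the bodies as $\pm e/2$, $h\nu$ and $\pm e/2+f$, where $e,\nu$ are orthonormal and $|f|=1$. The moment of inertia about the barycenter is a constant minus $(2\sqrt3/5)\,\nu\cdot f$. Its critical points are $f=\pm\nu$, and $f=\nu$ is not a packing. The point $f=-\nu$ is a nondegenerate maximum.

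The stresses there are $a=\frac25+\frac1{5h}<1$ on the roof, $\frac{1-a}2$ on the shared edge, $\frac{3+h}5$ on the walls, and $\frac12$ on the floor. The contact forms are independent, as one sees by successively deleting vertices of degree at most two. So the house is regular of index $1$.

\emph{Case (f).} The packing is the trapezoid $(0,0)$, $(\pm1,0)$, $(\pm\frac12,h)$. The stresses are $4/5$ on the bottom edges, $2/5$ on the lateral edges, $1/5$ on the inner edges, and $3/5$ on the top edge. It is regular of index $0$ by Lemma~\ref{rays}.

\emph{Case (g).} By Lemma~\ref{pent} below, the packing is the regular pentagon. On centered variations $\mathcal Q\le0$, with equality only for linear deformations of the plane. A linear deformation that is a flex is a rotation, since the edges have five different directions. The five contact forms are independent, so the flexes modulo rigid motions have dimension two. The pentagon is therefore regular of index $2$.
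\end{proof}

\subsection{Equilateral pentagons}

\begin{lemma}\label{pent}
If $G$ is a $5$-cycle, then the packing is the regular pentagon.
\end{lemma}

\begin{proof}
Let $e_i=q_i-q_{i-1}$ have stress $\omega_i$, with indices modulo five, and put $F_i=\omega_ie_i$. Then $q_i=F_i-F_{i+1}$, so
\[
F_{i-1}+F_{i+1}=c_iF_i,\qquad c_i=2-1/\omega_i.
\]
It follows that $\kappa=F_i\times F_{i+1}$ does not depend on $i$. It is nonzero, because five unit steps on a line cannot close up. We may assume $\kappa>0$.

Let $\theta,\theta'\in(0,\pi)$ be the turning angles at the two ends of $e_i$. Then
\[
1\le|q_{i+1}-q_{i-2}|^2=1+8\cos\frac\theta2\cos\frac{\theta'}2\cos\frac{\theta+\theta'}2.
\]
Hence $\theta+\theta'\le\pi$, and $c_i=F_{i-1}\times F_{i+1}/\kappa\ge0$. Computing $F_{i-1}\times F_{i+2}$ in two ways gives the frieze relations (compare \cite{Co})
\begin{equation}\label{frieze}
c_ic_{i+1}=1-c_{i+3}.
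\end{equation}

Put $N(c)=(2-c)^{-2}$, $g(c)=cN(c)$ and $P_i=F_i\cdot F_{i+1}$. Then
\[
|F_i|^2=N(c_i),\qquad P_{i-1}+P_i=g(c_i),\qquad |F_1|^2-|F_4|^2=c_0(P_0-P_4).
\]
Consequently,
\[
c_0\bigl(g(c_1)-g(c_4)\bigr)-\bigl(N(c_1)-N(c_4)\bigr)=c_0\bigl(g(c_2)-g(c_3)\bigr).
\]
By \eqref{frieze} we have $c_2-c_3=c_0(c_1-c_4)$, $c_2c_3=1-c_0$ and $c_0c_1c_4=c_1+c_4-1$. The last displayed identity therefore becomes
\[
(c_1-c_4)\left[\frac{4c_0-3}{(2-c_1)^2(2-c_4)^2}-\frac{c_0^2(3+c_0)}{(2-c_2)^2(2-c_3)^2}\right]=0.
\]
Thus $c_0<3/4$ implies $c_1=c_4$ and $c_2=c_3$. The same holds after any cyclic shift of the indices.

Let $\tau=(\sqrt5-1)/2<3/4$, and number the edges so that $c_0$ is smallest. By \eqref{frieze}, $c_0^2\le1-c_0$, so $c_0\le\tau$. Hence $c_2=c_3=\sqrt{1-c_0}\ge\tau$ and $c_1=c_4=1/(1+c_2)\le\tau$. Applying the implication at the index $1$ shows that all $c_i$ are equal, and thus equal to $\tau$. All turning angles are then $72^\circ$.
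\end{proof}

\subsection{The star}

The stars form a continuum, so Lemma~\ref{cont} does not apply to them.

\begin{proposition}\label{star}
A sequence of normalized central configurations whose limit has stress graph $K_{1,4}$ eventually consists of squares with a central body. For large $A$ this configuration is nondegenerate modulo rotation and has index $2$.
\end{proposition}

\begin{proof}
Let $q_0$ be the central body, and let $\eta_i=q_i-q_0\to u_i$, with $u_3=-u_1$ and $u_4=-u_2$. By \eqref{cc},
\[
\eta_i\times q_0=-\sum_{j\ne0,i}r_{ij}^{-A}\,\eta_i\times\eta_j,\qquad i=1,\dots,4.
\]
Let $w$ be the largest $r_{ij}^{-A}$ with $i,j\ne0$. Then $q_0/w$ is bounded. Pass to a subsequence on which $q_0/w$ converges and $r_{ij}^{-A}/w\to\bar\omega_{ij}$. Adding the equations for $i=1$ and $i=3$ gives
\[
\bar\omega_{12}+\bar\omega_{34}=\bar\omega_{14}+\bar\omega_{23}.
\]
If the limit rectangle were not a square, one side would be zero and the other at least one. So $u_1\perp u_2$.

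Consider the involution given by the half-turn and the exchanges $1\leftrightarrow3$, $2\leftrightarrow4$. Split the variables and the equations of \eqref{ift} into even and odd parts, where $E$ consists of the four spokes. The odd variations satisfy $\xi_3=\xi_1$ and $\xi_4=\xi_2$, and the two odd contact forms are independent. A centered odd flex has $\xi_1-\xi_0=su_2$ and $\xi_2-\xi_0=tu_1$. Since the spokes have stress one,
\[
\mathcal Q(\xi)=-\frac15\Bigl|\sum_{i=1}^4(\xi_i-\xi_0)\Bigr|^2=-\frac45(s^2+t^2).
\]
As in Lemma~\ref{cont}, the derivative of the odd equations in the odd variables is invertible. These equations hold whenever the odd variables vanish. Hence every nearby solution is even, and so has the form $\{0,\pm x,\pm y\}$. The same lemma's Schur complement argument shows that the odd part of its Hessian is nondegenerate of index $2$.

On even configurations use $|x|^2$, $|y|^2$ and $x\cdot y$ as coordinates modulo isometry. All squared distances are linear in these coordinates, and $s^{1-A/2}$ has positive second derivative. So $f_A$ has positive definite Hessian in them. Its only critical point is therefore the centered square, and the even part of the Hessian is positive modulo rotation. The even and odd parts are orthogonal by symmetry.
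\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
Lemma~\ref{cont} and Propositions~\ref{list} and~\ref{star} give seven symmetric, nondegenerate configurations for large $A$. If there were another one along a sequence $A\to\infty$, Lemma~\ref{compact} would contradict their local uniqueness. The multiplicity of each type is $5!$ divided by the order of its rotation group:
\begin{equation}\label{table}
\begin{array}{l|c|c}
\text{limit shape}&\text{multiplicity}&\text{index}\\ \hline
\text{trapezoid of three triangles}&120&0\\
\text{house}&120&1\\
\text{two triangles and a pendant body}&120&1\\
\text{triangle and two pendant bodies}&120&2\\
\text{regular pentagon}&24&2\\
\text{square with a central body}&30&2\\
\text{collinear}&60&3
\end{array}
\end{equation}
Summing the rows gives the Morse polynomial.
\end{proof}

\section{Asymmetric configurations}\label{s4}

In this section we first treat each fixed $n\ge6$. We then give a construction that is uniform for large $n$.

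\subsection{A fixed number of bodies}

\begin{proposition}\label{fixed}
For each $n\ge6$ and all sufficiently large $A$, there is a nondegenerate central configuration with trivial symmetry group.
\end{proposition}

\begin{proof}
By Lemma~\ref{cont}, it suffices to find a noncollinear regular packing whose contact graph has no nontrivial automorphism. For $n\ne7$, apply Lemma~\ref{tri} with lengths $(l+1,l,m)$, where $m\in\{0,1\}$ and $n=2l+m+4$. Then $m<l$, so the three lengths are distinct.

For $n=7$ take the core
\[
a=(0,\tfrac12),\quad b=(0,-\tfrac12),\quad c=(h,0),\quad d=(-h,0),\qquad h=\sqrt3/2,
\]
with $k_a=2$, $k_c=1$ and $k_b=k_d=0$. We have
\[
|(b-a)+(d-a)+3(c-a)|=2\sqrt3>3=T(2),
\]
so $a$ does not minimize $\Phi$. The smallest subgradient of $\Phi$ at $a$ has length $2\sqrt3-3$, and $\Phi(o)-\frac72|o|^2$ is convex. Hence $|o-a|\le(2\sqrt3-3)/7<1/10$.

Thus $o=(X,Y)$ is interior to the rhombus. It is a weighted mean of the vertices in which $c$ has more weight than $d$, so $X>0$. The equations at $c$ and $d$ give positive stresses on the four sides, because $o$ is interior. The equations at $d$ and $b$ give $\omega_{ab}=2Y-X/h>0$.

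The ray at $a$ points up and to the left, and it makes an angle greater than $60^\circ$ with $d-a$. The body attached to $c$ has first coordinate greater than $2h$. So there are no overlaps and no further contacts, and Lemma~\ref{rays} applies. The graph has no nontrivial automorphism.
\end{proof}

\subsection{Uniformity in the number of bodies}

For fixed $A$, the spacing along a long ray is no longer close to one. We therefore build the correct spacing into a fixed-point argument.

\begin{proposition}\label{uniform}
There is $C_0$ such that, whenever $A\ge C_0$ and $n\ge C_0$, there is a central configuration with trivial symmetry group.
\end{proposition}

\begin{proof}
Throughout, $o(1)$ refers to $\min(A,n)\to\infty$, and all estimates are uniform. Put $p=A-1$ and $k=\lfloor(n-3)/3\rfloor$. Choose distinct integers $k_1,k_2,k_3\in[k-1,k+3]$ with sum $n-3$. We solve \eqref{cc} with its left side multiplied by $\lambda=2/k^2$, which only changes the scale.

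\emph{The variables.} Let $t^*$ be the centered unit equilateral triangle, and let $\Pi$ project onto $(Jt^*)^\perp$. For $y=(t,\omega_{12},\omega_{13},\omega_{23})$ with $t$ in this slice, put
\[
\mathcal G_0(y)=\Bigl(\Pi\Bigl(\frac{t_a}{|t_a|}-\sum_{b\ne a}\omega_{ab}t_{ab}\Bigr)_a,\ (\log|t_{ab}|)_{a<b}\Bigr).
\]
This map vanishes at the point $y^*$ with $t=t^*$ and $\omega_{ab}=1/\sqrt3$. The flexes in the slice are the translations, on which $\sum|t_a|$ has positive definite Hessian. So $\Lambda=D\mathcal G_0(y^*)$ is invertible, as in Lemma~\ref{cont}. Fix a closed ball $\mathcal B$ about $y^*$ on which $|t_a-t_a^*|<1/100$ and $\omega_{ab}>1/2$, and which $y\mapsto y-\Lambda^{-1}\mathcal G_0(y)$ maps into the concentric ball of half the radius.

The bodies are $q_{a,j}=\rho_{a,j}e^{\mathrm i\theta_{a,j}}$ for $0\le j\le k_a$, with $q_{a,0}=t_a$. Omitting the index $a$, we require for $j\ge1$ that $g_j=\rho_j-\rho_{j-1}$ and $\phi_j=\theta_j-\theta_{j-1}$ satisfy
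\begin{equation}\label{box}
\Bigl|\frac{g_j}{\gamma_j}-1\Bigr|\le A^{-1/2},\qquad |\phi_j|\le\frac1{Aj^2},\qquad
\gamma_j=\Bigl(\frac{k_a}{k_a-j+1}\Bigr)^{1/p}.
\end{equation}
Together with $y\in\mathcal B$, this defines a compact convex set. The $\gamma_j$ increase, satisfy $1\le\gamma_j\le j^{1/p}$, and have mean $1+o(1)$. Hence $\rho_j=\rho_0+(1+o(1))j$.

\emph{The small interactions.} The cut $(a,j)$ separates the bodies $q_{a,i}$ with $i\ge j$ from all the others. Let $D$ denote distance in the graph formed by the triangle and the three paths. At most $3D$ pairs at graph distance $D$ cross a given cut. We claim that, for $j\ge1$ and $D\ge2$, each such pair $q,q'$ satisfies
\begin{equation}\label{far}
|q-q'|\ge\gamma_jD^{1/2},\qquad |q\times q'|\le CD^2.
\end{equation}

If the bodies lie on one path, with indices $i'<j\le i$, their distance is at least $0.99D\gamma_{i'+1}\ge0.99D^{1-1/p}\gamma_j$. Their angles differ by at most $CD/((i+1)(i'+1))$. If they lie on different paths, their angles differ by at least $117^\circ$. Their distance is then at least $0.8D$, their radii are at most $CD$, and $\gamma_j\le D^{1/p}$. This proves \eqref{far}. For $j=0$ it holds with $\gamma_0=1$.

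Summing over $D\ge2$, we see that these pairs contribute $O(2^{-A/2}\gamma_j^{-p})$ to the force across the cut. They contribute $O(2^{-A/2}\gamma_j^{-A})$ to the torque about the origin.

\emph{The fixed-point map.} For $j\ge1$, sum the equations of the bodies beyond the cut $(a,j)$. The component in the direction $e^{\mathrm i\theta_j}$ and the total torque give
\[
\lambda\sum_{i\ge j}\rho_i\cos(\theta_i-\theta_j)=\beta_jg_j^{-p}+E_j,\qquad
r_j^{-A}\rho_{j-1}\rho_j\sin\phi_j=E_j'.
\]
Here $r_j=|q_{a,j}-q_{a,j-1}|$, the terms $E_j,E_j'$ are the errors just estimated, and
\[
\beta_j=g_j^{p}r_j^{-A}(\rho_j-\rho_{j-1}\cos\phi_j).
\]
By \eqref{box}, $r_j^2=g_j^2+O(A^{-2})$, and so $\beta_j=1+o(1)$.

The left side $S_j$ of the first equation is comparable to $(k_a-j+1)/k_a=\gamma_j^{-p}$. In the second equation, $r_j^{-A}\rho_{j-1}\rho_j\ge c\,e^{-2\sqrt A}\gamma_j^{-A}j^2$. Define
\[
g_j'=\Bigl(\frac{\beta_j}{S_j-E_j}\Bigr)^{1/p},\qquad
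\phi_j'=\arcsin\frac{r_j^AE_j'}{\rho_{j-1}\rho_j}.
\]
Then $g_j'=\gamma_j(1+O(1/A))$ and $\phi_j'=O(2^{-A/2}e^{2\sqrt A}j^{-2})$. Both satisfy \eqref{box}.

For $j=0$, take the three full vector equations of the cuts. Write $\omega_{ab}$ for $|t_{ab}|^{-A}$, project by $\Pi$, and adjoin the equations $\log|t_{ab}|+A^{-1}\log\omega_{ab}=0$. Call this system $\mathcal G=0$. Since
\[
\lambda\sum_jq_{a,j}=\frac{t_a}{|t_a|}+o(1),
\]
we have $\mathcal G=\mathcal G_0(y)+o(1)$. Thus $y'=y-\Lambda^{-1}\mathcal G$ lies in $\mathcal B$.

By Brouwer's theorem, the map $(y,g,\phi)\mapsto(y',g',\phi')$ has a fixed point. Proceeding inward from the end of each path, we see that every body with $j\ge1$ has zero radial and zero angular residual force. The residual on the triangle is a multiple of $Jt^*$. The total torque vanishes identically, so this multiple is zero. We have obtained a central configuration.

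A symmetry fixes the origin and permutes the three bodies nearest to it, which are $t_1,t_2,t_3$. It permutes the three paths accordingly, since each lies in a narrow sector about its first body. The paths have different lengths, so the symmetry is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sym}]
For $n\le3$ the configurations are collinear or equilateral. For $n=4$, Albouy's theorem \cite{Al1} states that every noncollinear central configuration of equal masses has a reflection axis. It holds for all $A>2$; see \cite[Section~2]{HS}. The case $n=5$ is Theorem~\ref{five}. Proposition~\ref{uniform} covers all large $n$ with a single threshold, and Proposition~\ref{fixed} covers the finitely many remaining $n\ge6$.
\end{proof}

\section{Exponentially many local minima}\label{s5}

In this section we remove bodies from a large piece of the triangular lattice while keeping every contact under positive stress.

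Let $\mathcal L$ be the unit triangular lattice. Let $H_R$ consist of the $3R^2+3R+1$ lattice points in the centered hexagon of side $R$, and let $\Gamma$ be its symmetry group, of order $12$. For each $k\in\{3,\dots,14\}$ fix a set $W_k\subset10\mathcal L$ of $k$ points that have sum zero, have distinct norms, and span the plane. Let $R_0$ exceed all these norms.

We consider the packings
\begin{equation}\label{patch}
H_R\setminus(V\cup W_k),
\end{equation}
where $V$ is a union of free $\Gamma$-orbits in $\{v\in10\mathcal L:R_0<|v|\le\delta R\}$.

\begin{lemma}\label{stress}
There is $\delta>0$ such that, for large $R$, every packing \eqref{patch} is balanced by a stress with $1\le\omega_{ij}\le CR^2$ on all contacts.
\end{lemma}

\begin{proof}
We start on the whole of $H_R$. Prescribe the force $q$ at each site $q\notin V$, and the force zero on $V$. If $e_1,e_2,e_3$ are the three lattice directions, then $q=\frac23\sum_m(q\cdot e_m)e_m$.

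On a lattice line parallel to $e_m$, use the coordinate $x=q\cdot e_m$. The sites outside $V$ are symmetric under $x\mapsto-x$. Give the edge with midpoint coordinate $\mu$ the stress $\frac23\sum x$, where the sum runs over the sites of the line that lie outside $V$ and have $x>|\mu|$. This stress resolves the prescribed forces. It lies between $R/3$ and $CR^2$ everywhere. Within distance $2\delta R$ of the origin it equals $R^2/3+O(\delta R^2)$ when $R$ is large.

The forces on $W_k$ have zero sum and zero torque. They are resolved by a bounded stress on a fixed lattice hexagon. After subtracting that stress, no force is prescribed on $V\cup W_k$.

Now let $v\in V\cup W_k$. The stress equal to $1$ on the six edges at $v$, and to $-1$ on the surrounding hexagon, produces no force. Subtract $R^2/3$ times this stress. This increases the stresses on the hexagon and leaves $O(\delta R^2)$ on the six edges at $v$.

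The forces that these six edges exert on the neighbors of $v$ have zero sum and zero torque. The ring of triangles on the sites at graph distances one and two from $v$ is infinitesimally rigid. So it produces the same forces with a stress of size $O(\delta R^2)$. We add this stress and delete $v$ with its edges. The rings of different vacancies are disjoint. For small $\delta$, all stresses that we have changed remain at least $R^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expo}]
Let $q$ be a packing \eqref{patch} of $n$ bodies. Every body lies in a unit triangle, and any two triangles are joined by a chain of triangles sharing edges.

On one triangle, a variation $\xi$ agrees with an infinitesimal rigid motion up to a constant times the numbers $|q_{ij}\cdot\xi_{ij}|$ of its edges. Compare these motions along chains, which have length $O(n)$. We obtain an absolute constant $C_1\ge1$ such that
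\begin{equation}\label{rigid}
|\xi|\le n^{C_1}\sum_{\text{contacts}}|q_{ij}\cdot\xi_{ij}|
\end{equation}
for all $\xi$ orthogonal to the translations and to $Jq$.

Take such a $\xi$ with $|\xi|\le\varrho:=n^{-C_1-2}$. For a contact $e$, put $d_e=2q_e\cdot\xi_e+|\xi_e|^2$, so that its new squared length is $1+d_e$. By Lemma~\ref{stress},
\[
\tfrac12I(q+\xi)-\tfrac12I(q)\ge\tfrac12\sum_e\omega_ed_e-Cn|\xi|^2.
\]
We also have
\[
\frac{\omega_ed_e}2+\frac{(1+d_e)^{1-A/2}}{A-2}\ge\frac{|d_e|}2-\frac{(\omega_e+1)^2}{2(A-2)}.
\]
This is clear for $d_e\ge0$. For $d_e<0$, the second term on the left is at least $(A-2)d_e^2/8$, and we complete the square.

Since $f_A(q)\le I(q)/2+n^2/(A-2)$, these inequalities and \eqref{rigid} give
\[
f_A(q+\xi)-f_A(q)\ge n^{-C_1}|\xi|-Cn|\xi|^2-Cn^3/A.
\]
The right side is positive on $|\xi|=\varrho$ if $n$ is large and $A\ge n^{2C_1+6}$. So $f_A$ has an interior minimum on this ball. Rotations preserve $f_A$, and translating a centered configuration increases it. Hence this point is a local minimum of $f_A$ on the whole configuration space.

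The contact graph of $q$ can be recovered from the minimum as the set of pairs at distance less than $6/5$. A similarity between two normalized configurations is an isometry. So a similarity between two of our minima induces an isomorphism of the contact graphs. This isomorphism is induced by an isometry of the packings, because their triangles are connected through edges.

For fixed $R$ and $k$, that isometry lies in $\Gamma$ and preserves $W_k$. It is therefore the identity. Thus different sets $V$ give dissimilar minima, and each minimum has trivial symmetry group.

It remains to count the choices. There are $M\ge c\delta^2R^2$ available orbits. Given $n$ and a small constant $\eta>0$, take the least $R$ with $|H_R|\ge(1+\eta)n$. Write $|H_R|-n=12m+k$ with $3\le k\le14$. Then $m=\eta n/12+O(\sqrt n)$, and $m\le M/2$ if $\eta$ is small enough. The number of choices of $V$ is $\binom Mm\ge2^m\ge e^{cn}$.
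\end{proof}

\end{document}
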